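\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newtheoremstyle{principle}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}#1}
\theoremstyle{principle}
\newtheorem*{principle}{}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\FIP}{F\mathsf{IP}}
\newcommand{\DIP}[1]{\overline{D}_{#1}\mathsf{IP}}
\newcommand{\GEN}{1\text{-}\mathsf{GEN}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\gW}{\mathrm{gW}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

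\title{On the uniform strength of the finite intersection principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov and Mummert found a computable family of sets whose maximal pairwise intersecting subfamilies all have hyperimmune degree. Cholak, Downey, and Igusa found one whose maximal pairwise intersecting subfamilies all compute $1$-generic sets, by one of infinitely many functionals, and Cintioli showed that a single functional is never enough. We show that two are enough. We then show that the remaining bit of nonuniformity cannot be removed by applying the principle repeatedly: $1$-genericity is not generalized Weihrauch reducible to the finite intersection principle. Finally, we show that the $n$-wise intersection principles, which are all equivalent over $\RCA$, form a strictly increasing chain under both Weihrauch and generalized Weihrauch reducibility.
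\end{abstract}

\maketitle

\section{Introduction}

Many of the classical equivalents of the axiom of choice assert that some maximal object exists; see Rubin and Rubin~\cite{RR}. This article concerns the computational content of one of them.

\begin{principle}[Finite intersection principle]
Among the subfamilies of a family of sets that have the finite intersection property, there is one that is maximal under inclusion.
\end{principle}

Dzhafarov and Mummert~\cite{DM} studied its countable form $\FIP$, together with the variants $\DIP{n}$ in which only $n$ sets at a time are required to meet. Their main theorem gives a computable instance of $\DIP{2}$ all of whose solutions have hyperimmune degree. They also asked whether the principles $\DIP{n}$ and $\FIP$ differ in strength.

For Turing degrees and for provability, these matters are settled. Diamondstone, Downey, Greenberg, and Turetsky~\cite{DDGT} showed that every $1$-generic set computes solutions to all computable instances. Cholak, Downey, and Igusa~\cite{CDI} proved the converse: there is a computable instance of $\DIP{2}$ all of whose solutions compute $1$-generic sets. Cintioli~\cite{CinRCA} showed that $\FIP$, each $\DIP{n}$, and the principle $\GEN$ asserting the existence of $1$-generics are equivalent over $\RCA$. The proofs in \cite{CDI,CinRCA} are nonuniform. They provide infinitely many Turing functionals, at least one of which turns a given solution into a $1$-generic. Cintioli~\cite{CinW} proved that one functional cannot suffice, answering \cite[Question~9.10.25]{DMbook}.

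We determine how much nonuniformity is needed. In Theorem~\ref{thm_two} we obtain a $1$-generic using just two functionals, which is optimal. So one application of $\DIP{2}$ solves any of the problems above, provided that we may offer two answers. If we must offer a single answer, the situation is as different as it could be. We prove that
\begin{equation}\label{eq_chain}
\DIP{2} <_\W \DIP{3} <_\W \DIP{4} <_\W \cdots <_\W \FIP <_\W \GEN ,
\end{equation}
and that no problem in this chain can be solved uniformly by any finite number of successive applications of an earlier one (Theorems~\ref{thm_gen} and~\ref{thm_hierarchy}). Of these separations, only the last was known, and only for a single application~\cite{CinW}. In particular, the uniform version of the question of Dzhafarov and Mummert has the opposite answer to its version over $\RCA$.

We now fix the definitions. The first is taken from~\cite{DM}.

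\begin{definition}\label{def_family}\
\begin{enumerate}
\item A \emph{family} is a sequence $A=\langle A_a : a\in\omega\rangle$ of subsets of $\omega$. It is \emph{nontrivial} if some $A_a$ is nonempty. A \emph{subfamily} of $A$ is a family each of whose terms is a term of $A$.
\item For $n\geq 2$, a family has the \emph{$\overline{D}_n$ intersection property} if any $n$ of its terms that are distinct as sets have a common element. It has the \emph{$F$ intersection property} if this holds for all $n\geq 2$.
\item An instance of $\DIP{n}$, or of $\FIP$, is a nontrivial family. A solution is a subfamily with the corresponding property whose set of terms is maximal among such subfamilies.
\end{enumerate}
\end{definition}

We write $\preceq$ for the initial segment relation. A set $Y$ is \emph{$1$-generic relative to $X$} if for every $X$-c.e.\ set $W\subseteq 2^{<\omega}$, some $\eta\prec Y$ either belongs to $W$ or has no extension in $W$. An instance of $\GEN$ is any set $X$, and a solution is any such $Y$.

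\begin{definition}\label{def_reductions}
Let $\mathsf{P}$ and $\mathsf{Q}$ be problems. In the \emph{reduction game} of Hirschfeldt and Jockusch~\cite{HJ}, Player~I begins with an instance $X$ of $\mathsf{P}$. At each turn, Player~II either plays an instance of $\mathsf{Q}$, to which Player~I replies with a solution, or ends the game with an \emph{output}. Player~II wins if the game ends and the output is a solution to $X$. We write $\mathsf{P}\leq_\gW\mathsf{Q}$ if Player~II has a winning strategy given by a Turing functional applied to the moves of Player~I. We write $\mathsf{P}\leq_\W\mathsf{Q}$ if there is such a strategy that always plays exactly one instance of~$\mathsf{Q}$.
\end{definition}

These are generalized and ordinary Weihrauch reducibility. Both are transitive. The number of turns in a generalized reduction need not be bounded in advance.

\begin{remark}\label{rem_markers}
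As in \cite{DM}, when we build a family we give each of its sets exactly one even element, which identifies it. A subfamily then uniformly computes an enumeration of the identifiers of its members.
\end{remark}

\section{Basic reductions and equivalences}

It is convenient to retain only the pattern of intersections of a family.

\begin{definition}\label{def_faces}
A \emph{list} is a finite or infinite sequence of finite subsets of $\omega$, called its \emph{entries}, not all empty. A set is \emph{declared} by a list if it is contained in an entry. For $2\leq n\leq\omega$, an \emph{$n$-face} is a set whose finite subsets of size at most $n$ are all declared. An instance of $\MF_n$ is an infinite list, and a solution is a $p\in\omega^\omega$ whose range is a maximal $n$-face.
\end{definition}

Every $n$-face is contained in a maximal one, and maximal $n$-faces are nonempty. The next proposition needs some care, because a subfamily with fewer than $n$ members has the $\overline{D}_n$ intersection property vacuously.

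\begin{proposition}\label{prop_faces}
$\FIP\equiv_\W\MF_\omega$, and $\DIP{n}\equiv_\W\MF_n$ for $2\leq n<\omega$.
\end{proposition}

\begin{proof}
Given an instance $A$ of $\FIP$, list the finite sets $F$ with $\bigcap_{a\in F}A_a\neq\emptyset$. A maximal $\omega$-face indexes a solution to $A$. Conversely, given a list $X$, form the family of all sets $\{2a\}\cup\{2x+1: a\in X(x)\}$ for which $\{a\}$ is declared. Its solutions correspond to the maximal $\omega$-faces of $X$.

Now let $A$ be an instance of $\DIP{n}$. Starting with $A_0$, collect members of $A$ as they are seen to differ from those already collected, stopping if $n-1$ are found. Call the resulting collection $E$. Build a list that declares $\{0\}$ and, once $|E|=n-1$, each finite set $\{0\}\cup\{a+1:a\in F\}$ such that any $n$ or fewer members of $E\cup\{A_a:a\in F\}$ have a common element. Given a maximal $n$-face $M$, output the subfamily $E\cup\{A_a:a+1\in M\}$. If $|E|<n-1$, this is all of $A$, and is a solution. Otherwise it is a solution because a subfamily properly containing $E$ has the $\overline{D}_n$ intersection property exactly when any $n$ or fewer of its members have a common element.

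Finally, let $X$ be a list. For a nonempty finite set $E$ of pairs $\langle a,c\rangle$, let its \emph{top} be $\{a:\langle a,c\rangle\in E\}$, where $c$ is the largest second coordinate in $E$. Let $E_0,E_1,\ldots$ enumerate the $n$-element sets whose tops are declared by $X$, and put $A_e=\{2e\}\cup\{2x+1:e\in E_x\}$. Let $M$ be the set of indices of a solution to this instance of $\DIP{n}$. Then $M$ is infinite, since otherwise we could add $\langle a,c\rangle$ with $\{a\}$ declared and $c$ large. Find $n$ elements of $M$, and take $c$ larger than their second coordinates. For each $c'\geq c$, the set $M_{c'}=\{a:\langle a,c'\rangle\in M\}$ is an $n$-face: any nonempty subset of size at most $n$ is the top of an $n$-element subset of $M$. Hence, if $M_c\cup\{a\}$ is an $n$-face, then all $n$-element subsets of $M\cup\{\langle a,c\rangle\}$ have declared tops, and so $a\in M_c$. Thus $M_c$ is a maximal $n$-face, and we can enumerate it.
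\end{proof}

The arguments for the following reductions are essentially those of \cite{DM} and \cite{DDGT}, respectively.

\begin{proposition}\label{prop_easy}
If $2\leq n\leq m\leq\omega$, then $\MF_n\leq_\W\MF_m\leq_\W\GEN$.
\end{proposition}

\begin{proof}
The $n$-faces of a list $X$ are the $m$-faces of a list of all finite $n$-faces of $X$. This gives the first reduction. For the second we may take $m=\omega$. Write a $1$-generic relative to $X$ as $0^{x_0}10^{x_1}1\cdots$. Let $F_0$ be the first nonempty entry of $X$. Let $F_{s+1}=X(x_s)$ if this contains $F_s$, and $F_{s+1}=F_s$ otherwise. By genericity, for each $a$ there is an $s$ such that either $a\in F_s$ or $F_s\cup\{a\}$ is not declared. So $\bigcup_sF_s$ is a maximal $\omega$-face.
\end{proof}

\section{Connections with genericity}

Every $1$-generic set has hyperimmune degree, so the following strengthens the main theorem of \cite{DM} as well as that of \cite{CDI}.

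\begin{theorem}\label{thm_two}
There are a computable nontrivial family $A$ and Turing functionals $\Gamma_0$ and $\Gamma_1$ such that, whenever $B$ is a maximal subfamily of $A$ with the $\overline{D}_2$ intersection property, $\Gamma_0^B$ and $\Gamma_1^B$ are total and at least one of them is $1$-generic. This relativizes uniformly to every oracle.
\end{theorem}

Cintioli~\cite[Theorem~1]{CinW} proved that there is no computable nontrivial family for which one functional produces a $1$-generic from every enumeration of every maximal $\omega$-face of its list of intersections. Together with Propositions~\ref{prop_faces} and~\ref{prop_easy}, this shows that the number two is optimal. The same propositions also yield:

\begin{corollary}\label{cor_two}
From an instance $X$ of $\GEN$, $\FIP$, or $\DIP{n}$, one can uniformly compute an instance of $\DIP{2}$ such that, for each of its solutions $B$, at least one of two fixed functionals computes a solution to $X$ from $X\oplus B$.
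\end{corollary}

The plan of the proof comes from \cite{CDI}. A solution determines a path $Y$. If $Y$ fails the $e$th genericity requirement, then certain labels attached to $e$ enumerate the complement of a complete c.e.\ set. As in \cite{CinRCA}, a label ceases to impose restrictions once a requirement of higher priority is met. In those papers each choice of $e$, together with a starting point on the path, gives a separate decoding procedure, and a wrong choice may give a divergent search. The new point is to use one label as a guarantee that the corresponding searches terminate. A single functional can then wait for all the searches that have been guaranteed so far, and it makes only finitely many errors.

\begin{proof}[Proof of Theorem~\ref{thm_two}]
Let $W_0,W_1,\ldots$ be the standard listing of the c.e.\ subsets of $2^{<\omega}$. Let $H$ be the c.e.\ set of codes $\langle e,\eta\rangle$ such that $\eta$ has an extension in $W_e$, with computable enumeration $H_0\subseteq H_1\subseteq\cdots$. Let $*$ be a symbol not in $\omega$.

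\medskip
\noindent\emph{Construction.} A \emph{node} is a finite sequence $\nu=\langle(e_1,\eta_1),\ldots,(e_l,\eta_l)\rangle$ in which the \emph{indices} $e_h$ are distinct, $\eta_h\in W_{e_h}$, and $\eta_h0\preceq\eta_{h+1}$. Put $y(\nu)=\eta_l0$, and let $y$ of the empty node be the empty string. The nodes form a c.e.\ tree. Every node has a child, since $W_e=2^{<\omega}$ for infinitely many $e$.

A \emph{label} is a triple $(\nu,e,q)$, where $\nu$ is a node in which $e$ is not an index, and $q\in\omega\cup\{*\}$. Its \emph{root} is $\nu$. A node $\mu\succeq\nu$ \emph{cancels} this label if some term of $\mu$ beyond $\nu$ has index at most $e$. Let $D(\nu,e,q)$ be the set of nodes $\mu$ comparable with $\nu$ such that every $\mu'$ with $\nu\preceq\mu'\preceq\mu$ either cancels the label or satisfies
\begin{equation}\label{eq_live}
\langle e,y(\mu')\rangle\in H\quad\text{and}\quad q\notin H_{|\mu'|}.
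\end{equation}
The root of a node $\nu$ is $\nu$ itself, and $D(\nu)$ is the set of nodes comparable with $\nu$. All these sets are uniformly c.e.\ and closed under initial segments.

Form a graph whose vertices are the nodes and labels $a$ such that the root of $a$ is in $D(a)$. Join distinct vertices $a$ and $b$ if the root of $a$ is in $D(b)$ and the root of $b$ is in $D(a)$. The vertices and the edges form infinite c.e.\ sets. Identify the vertices computably with $\omega$, enumerate the edges as $E_0,E_1,\ldots$, and let
\[
A_a=\{2a\}\cup\{2x+1:a\in E_x\}.
\]

\noindent\emph{End construction.}

\medskip
\noindent\emph{Verification.} Let $B$ be a maximal subfamily with the $\overline{D}_2$ intersection property. By Remark~\ref{rem_markers}, $B$ uniformly enumerates a maximal clique $M$ of the graph.

\begin{claim}\label{claim_path}
The nodes in $M$ form an infinite path $N$. A label $a$ is in $M$ if and only if its root is on $N$ and $N\subseteq D(a)$.
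\end{claim}

\begin{proof}
The roots of the members of $M$ are pairwise comparable. Let $N$ be the set of their initial segments. Then $N\subseteq D(a)$ for all $a\in M$. Consequently, any node or label $b$ whose root is in $N$ and which satisfies $N\subseteq D(b)$ is a vertex joined to all other members of $M$, and so belongs to $M$. It remains only to show that $N$ is infinite.

Suppose $\mu$ is its longest element. If $\mu$ cancels all labels in $M$, let $\mu^+$ be any child of $\mu$. Otherwise, let $e$ be least such that some label $(\nu,e,q)\in M$ is not cancelled by $\mu$. Then $e$ is not an index in $\mu$, and by \eqref{eq_live} some $\eta\succeq y(\mu)$ is in $W_e$. Let $\mu^+$ be $\mu$ followed by $(e,\eta)$. In either case $\mu^+$ cancels all labels in $M$, and hence lies in $D(a)$ for every $a\in M$. So $\mu^+$ can be added to $M$, a contradiction.
\end{proof}

Let $\Gamma_0^B$ be $Y=\bigcup_{\mu\in N}y(\mu)$. Next, define a $B$-computable set $H^-\subseteq H$. Given $q\in\omega$, search until one of the following is observed:
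\begin{enumerate}
\item $q\in H$;
\item for every label $(\nu,e,*)$ among the first $q$ terms of the enumeration of $M$, either some node in $M$ cancels it, or $(\nu,e,q)\in M$.
\end{enumerate}
Put $q\in H^-$ if (1) is observed first, and $q\notin H^-$ otherwise.

\begin{claim}\label{claim_decode}
The search always terminates. If $Y$ is not $1$-generic, then $H\setminus H^-$ is finite.
\end{claim}

\begin{proof}
Suppose $q\notin H$, and $(\nu,e,*)\in M$ is cancelled by no node on $N$. Then \eqref{eq_live} holds for every $\mu'\succeq\nu$ on $N$, so $(\nu,e,q)\in M$ by Claim~\ref{claim_path}. Thus (2) is eventually observed.

Now suppose no initial segment of $Y$ is in $W_e$, but each has an extension in $W_e$. Then $e$ is not an index along $N$. As indices are not repeated, there is a $\nu\in N$ beyond which all indices along $N$ exceed $e$. By Claim~\ref{claim_path}, the label $(\nu,e,*)$ is in $M$ and is never cancelled along $N$, while $(\nu,e,q)\notin M$ for $q\in H$. So (2) fails for all sufficiently large $q\in H$.
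\end{proof}

Finally, define strings $\zeta_0\prec\zeta_1\prec\cdots$, with $\zeta_0$ empty. At step $s=\langle e,t\rangle$, if $\langle e,\zeta_s\rangle\in H^-$, find an extension $\eta\in W_e$ of $\zeta_s$ and let $\zeta_{s+1}=\eta0$. Otherwise let $\zeta_{s+1}=\zeta_s0$. Since $H^-\subseteq H$, the set $\Gamma_1^B=\bigcup_s\zeta_s$ is always defined. If $H\setminus H^-$ is finite, then for each $e$ there is a step $s=\langle e,t\rangle$ at which $H^-$ and $H$ agree on $\langle e,\zeta_s\rangle$. Hence $\Gamma_1^B$ is $1$-generic. The whole argument relativizes uniformly.
\end{proof}

\section{Relationships among the principles}

We now show that the second answer in Corollary~\ref{cor_two} cannot be dispensed with, even in exchange for further applications of the principle.

\begin{theorem}\label{thm_gen}
$\GEN\nleq_\gW\FIP$.
\end{theorem}

\begin{theorem}\label{thm_hierarchy}
For every $n\geq2$, $\DIP{n+1}\nleq_\gW\DIP{n}$.
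\end{theorem}

\begin{corollary}
The chain \eqref{eq_chain} is strictly increasing under both $\leq_\W$ and $\leq_\gW$.
\end{corollary}

The corollary follows using Propositions~\ref{prop_faces} and~\ref{prop_easy}. Both proofs use only the continuity of a strategy, so they also rule out strategies computable from an oracle. They begin by keeping a requirement one step behind the output, in the manner of the trap sets of \cite{DM}. This produces a region in which the output does not depend on the order in which a solution is enumerated. A local constancy property of this kind is also central to \cite{CinW}, where it is obtained by a different method.

We first set up notation for both proofs. Suppose Player~II has a winning strategy reducing $\mathsf{P}$ to $\MF_n$, where $n\leq\omega$. If $\mathsf{P}$ is $\MF_{n+1}$, its instances are lists, and we call the entry $\emptyset$ a \emph{blank}. If $\mathsf{P}$ is $\GEN$, we use only instances that code sequences whose terms are blanks or pairs $(j,\eta)\in\omega\times2^{<\omega}$.

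A \emph{run} is the sequence $(X,p_1,\ldots,p_k)$ of legal moves of Player~I in a complete play. Fix one run. The decisions of the strategy to continue $k$ times and then stop depend on finite initial parts of its coordinates. In the case of lists, we take these parts to include a nonempty entry of $X$. From now on we consider only tuples extending these parts, so that $k$ is fixed. Write $L_r$ for the $r$th list played by the strategy. It depends on $X,p_1,\ldots,p_{r-1}$.

For a tuple $\pi=(\alpha,\sigma_1,\ldots,\sigma_k)$ of finite sequences, let $L_r(\pi)$ be the part of $L_r$ computed from $\alpha,\sigma_1,\ldots,\sigma_{r-1}$ in $|\alpha|$ steps. Define the \emph{output of $\pi$} similarly. We call $\pi$ a \emph{position} if $\ran\sigma_r$ is an $n$-face of $L_r(\pi)$ for every $r$. Extension of tuples is coordinatewise. We use the following facts freely.
\begin{itemize}
\item A position extends to a run with any given instance $X\succ\alpha$. At the $r$th turn, we may take for $\ran p_r$ any maximal $n$-face of $L_r$ containing $\ran\sigma_r$.
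\item Every finite part of a run is contained in an initial part that is a position.
\end{itemize}
To \emph{pad} a position is to continue $\alpha$ by blanks forever, extend to a run, and pass to a long initial position of that run.

When $r$ is understood, the \emph{base} of $\pi$ is $b=(\alpha,\sigma_1,\ldots,\sigma_{r-1})$ and its \emph{tail} is $\tau=(\sigma_r,\ldots,\sigma_k)$. We write $\pi=(b,\tau)$ and $Q(\pi)=Q(\tau)=\ran\sigma_r$. A position remains a position if we replace its base by the base $b'\succeq b$ of another position. It also remains one if we lengthen $\sigma_r$ within an $n$-face of $L_r(b)$.

\begin{lemma}\label{lem_generic}
Let $P$ be a set of positions with a partial order $\leq$ such that $\pi'\leq\pi$ implies that $\pi'$ extends $\pi$. Let $\pi\mapsto\pi^+\leq\pi$ be a map on $P$ that lengthens every coordinate. Suppose that no descending sequence with $\pi_{t+1}=\pi_t^+$ for infinitely many $t$ has a run as its limit.

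Then each $\pi_0\in P$ begins such a sequence, with limit $(X,p_1,\ldots,p_k)$, for which there are $r$, $v$, and $M$ as follows. The moves $p_1,\ldots,p_{r-1}$ are legal, $M$ is a maximal $n$-face of $L_r$ containing $\ran p_r\cup\{v\}$, and:
\begin{enumerate}
\item[(i)] for all large $t$, no $\pi\leq\pi_t$ has $v\in Q(\pi)$;
\item[(ii)] for each finite $w\subseteq M$ and all large $t$, every $\pi\leq\pi_t$ has a $\pi'\leq\pi$ such that $Q(\pi)\cup w$ is an $n$-face of $L_r(\pi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $\pi$ \emph{blocks} $w$ at $r$ if there is no $\pi'$ as in (ii). Build the sequence by interleaving applications of $\pi\mapsto\pi^+$ with one step for each pair $(r,v)$ and one for each pair $(r,w)$. At the step for $(r,v)$, move if possible to a stronger member of $P$ with $v\in\ran\sigma_r$. At the step for $(r,w)$, move if possible to one that blocks $w$ at $r$.

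The limit is not a run, so there is a least $r$ for which $p_r$ is not a legal move. Then $\ran p_r$ is an $n$-face of $L_r$ that is not maximal. Choose a maximal $M\supseteq\ran p_r$ and $v\in M\setminus\ran p_r$. No move was possible at the step for $(r,v)$, which gives (i). If $w\subseteq M$ is finite, then for every $t$ the set $Q(\pi_t)\cup w$ is an $n$-face of $L_r(\pi_u)$ for large $u$. So no $\pi_t$ blocks $w$ at $r$, and no move was possible at the step for $(r,w)$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gen}]
Suppose a strategy reduces $\GEN$ to $\MF_\omega$, and write $y(\pi)\in2^{<\omega}$ for the output of $\pi$. Let $P_j$ consist of the positions $\pi$ such that $y(\pi)$ is incomparable with every $\eta$ for which $(j,\eta)$ occurs in $\alpha$. Put $\pi'\leq_j\pi$ if $\pi'$ extends $\pi$ and each new pair $(l,\eta)$ has either $l>j$, or $l=j$ and $\eta\succeq y(\pi)$.

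To obtain $\pi^+$, pad $\pi$ until its coordinates and its output are all longer. Then append $(j,\eta)$ to $\alpha$, where $\eta$ is the new output with its last bit changed. Along a sequence as in Lemma~\ref{lem_generic}, the limit output $Y$ has no initial segment in $\{\eta:(j,\eta)\text{ occurs in }X\}$, but each of its initial segments has an extension in this set. So $Y$ is not $1$-generic relative to $X$, and the lemma applies to $P_j$.

Thus there are quadruples $(j,\rho,r,v)$, with $\rho\in P_j$, such that (i), and (ii) for $w=\{v\}$, hold with $\rho$ in place of $\pi_t$. Fix such a quadruple $(i,\rho,r,v)$ with $r$ least. Take $j>i$ not occurring in $\rho$, and apply the lemma to $P_j$ with $\pi_0=\rho$. We obtain a limit $(X,p_1,\ldots,p_k)$ with output $Y$, a coordinate $r'\geq r$, and a maximal face $M\supseteq\ran p_{r'}$.

Extend $\rho$ to a run that begins with $X,p_1,\ldots,p_{r'-1}$ and an enumeration of $M$. Its output is $1$-generic relative to $X$, and so differs from $Y$. Taking finite parts of this run and of the limit, and splitting them at $r$, we get positions $(b,\tau^0)$ and $(b,\tau^1)$ extending $\rho$ such that:
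\begin{itemize}
\item their outputs are incomparable;
\item $Q(\tau^0)\cup Q(\tau^1)$ is an $\omega$-face of $L_r(b)$;
\item no pair $(l,\eta)$ with $l\leq i$ has been added since $\rho$.
\end{itemize}
(If $r'>r$, we can give the two positions the same $\sigma_r$.)

Lengthen $\sigma_r$ in $(b,\tau^1)$ to include $Q(\tau^0)$, obtaining $\pi^1\leq_i\rho$ in $P_i$. By (ii), there is a $\pi^2\leq_i\pi^1$ such that $Q(\tau^0)\cup\{v\}$ is an $\omega$-face of $L_r(\pi^2)$. Combine the base of $\pi^2$ with $\tau^0$, and append $v$ to $\sigma_r$. Every pair $(i,\eta)$ added since $\rho$ has $\eta\succeq y(\pi^1)$, so $\eta$ is incomparable with the output of the resulting position. This position is therefore in $P_i$ and below $\rho$, contrary to (i).
\end{proof}

The proof of Theorem~\ref{thm_hierarchy} rests on the following observation. If $w,S_1,\ldots,S_n$ are sets, and the union of any $n$ of them is an $n$-face, then so is the union of all of them. We shall find such sets in $L_r$ that compel the strategy to output $j,a_1,\ldots,a_n$, respectively, while we never declare $\{j,a_1,\ldots,a_n\}$. The difficulty is that the strategy must not be allowed to tie one of these outputs to another. We prevent this by finding the sets through $n+1$ nested uses of Lemma~\ref{lem_generic}.

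\begin{proof}[Proof of Theorem~\ref{thm_hierarchy}]
Suppose a strategy reduces $\MF_{n+1}$ to $\MF_n$. For a position $\pi$, let $V(\pi)$ be the union of the entries of $\alpha$, and let $c(\pi)$ be the range of its output. The words \emph{face}, \emph{declared}, and \emph{entry}, when unqualified, refer to the list $\alpha$, and \emph{face} means $(n+1)$-face. We apply the same terms to bases.

Padding shows that $c(\pi)$ is always a face. Call $\pi$ \emph{settled} if $c(\pi)$ is a maximal face. Any position can be settled by padding, which declares nothing new. Several positions with a common base can be settled one after another, keeping the base common.

Let $\pi$ be settled, and let $J\subseteq V(\pi)\setminus c(\pi)$. A position $\pi'$ extending $\pi$ is a \emph{$J$-extension} if each new entry $E$ satisfies
\[
E\cap V(\pi)\subseteq c(\pi)\cup J .
\]
We say \emph{free extension} when $J=\emptyset$, and \emph{$j$-extension} when $J=\{j\}$. A base $b$ is \emph{free over $\pi$} if $b$ together with the tail of $\pi$ is a free extension of $\pi$. Since $c(\pi)$ is a maximal face, a $J$-extension $\pi'$ has these properties.
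\begin{enumerate}
\item[(E1)] A subset of $V(\pi)\setminus J$ is a face of $\pi'$ if and only if it is a face of $\pi$. Hence, if $c(\pi')\cap J=\emptyset$, then $c(\pi')\cap V(\pi)=c(\pi)$.
\item[(E2)] If $\pi'$ is settled and $c(\pi')\cap J=\emptyset$, then each $J'$-extension of $\pi'$ is a $(J\cup(J'\cap V(\pi)))$-extension of $\pi$.
\end{enumerate}

An \emph{anchor} is a quadruple $(j,\rho,r,w)$, where $\rho$ is settled, $j\in V(\rho)\setminus c(\rho)$, and $w$ is a finite set, such that the following hold for every settled $j$-extension $\pi$ of $\rho$. Here $Q$ refers to the coordinate $r$.
\begin{enumerate}
\item[(A1)] If $w\subseteq Q(\pi)$, then $j\in c(\pi)$.
\item[(A2)] If $j\notin c(\pi)$, then $\pi$ has a $j$-extension $\pi'$ such that $Q(\pi)\cup w$ is an $n$-face of $L_r(\pi')$.
\end{enumerate}

\begin{claim}\label{claim_anchor}
For each settled $\pi$ there is an anchor $(j,\rho,r,w)$ such that $\rho$ is a free extension of $\pi$ and $j\notin V(\pi)$. Moreover, there is a position $\pi^*$ extending $\pi$, with the same base as $\rho$, such that $Q(\pi^*)=w$ and $j\in c(\pi^*)$.
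\end{claim}

\begin{proof}
Take $j\notin V(\pi)$, and append the entry $\{j\}$ to obtain $\pi_0$. Let $P$ consist of the settled positions $\theta$ with $j\in V(\theta)\setminus c(\theta)$, ordered by $j$-extension. This order is transitive by (E2), and $\pi_0\in P$.

To obtain $\theta^+$, take $x\notin V(\theta)$, append the entry $c(\theta)\cup\{x\}$, and settle, lengthening all coordinates. The output is now $c(\theta)\cup\{x\}$, as this is the only maximal face containing $c(\theta)$. Then append the entry $c(\theta)\cup\{j\}$. Since $\{x,j\}$ is not declared, the output is still a maximal face, and so $\theta^+\in P$. If this operation is used infinitely often, the limit output omits $j$, although $j$ can be added to it. So Lemma~\ref{lem_generic} applies. Let $\langle\pi_t : t\in\omega\rangle$, $r$, $v$, and $M$ be as it provides, and fix $t$ for which (i) holds.

Extend $\pi_t$ to a run that begins with $X,p_1,\ldots,p_{r-1}$ and an enumeration of $M$. The output of this run contains $j$. Otherwise, by maximality, it has a finite subset $F$ such that $F\cup\{j\}$ is not a face of $X$. Take an initial position of the run that extends $\pi_t$, has $v\in\ran\sigma_r$, and outputs all of $F$. Settling it gives a member of $P$ below $\pi_t$, contrary to (i).

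So take an initial position $(b,\tau)$ of this run that extends $\pi_t$ and has $v\in Q(\tau)$ and $j\in c(b,\tau)$. Let $w=Q(\tau)$. Let $\rho=\pi_u$, where $u\geq t$ is so large that the base of $\pi_u$ extends $b$ and (ii) holds for $w$. Then (i) gives (A1), (ii) gives (A2), and $\rho$ is a free extension of $\pi$ by (E2). Let $\pi^*$ combine the base of $\rho$ with $\tau$.
\end{proof}

Fix an anchor $(i,\rho_0,r,w_0)$ with $r$ least. From now on, bases, tails, and $Q$ refer to this $r$. Call a position \emph{good} if it is a free extension of $\rho_0$. By (E2), free extensions of good settled positions are good.

\begin{claim}\label{claim_rigid}
Let $\pi$ and $\pi'$ be good, with $\pi$ settled. If the base of $\pi$ extends that of $\pi'$, and $Q(\pi')\subseteq Q(\pi)$, then $c(\pi')\subseteq c(\pi)$.
\end{claim}

\begin{proof}
We may assume the bases are equal. Let $F=c(\pi)$, and suppose $c(\pi')\nsubseteq F$. Lengthen $\sigma_r$ in $\pi'$ so that its range is $Q(\pi)$, and settle. The output is a maximal face $F'\neq F$. Take $x\notin V(\pi)$, append the entry $F'\cup\{x\}$, and settle again. This gives a position $\pi^0$ with output $F'\cup\{x\}$.

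Next, combine the base of $\pi^0$ with the tail of $\pi$, lengthen $\sigma_r$ so that its range is $Q(\pi^0)$, and settle, obtaining $\pi^1$. As $F\nsubseteq F'$, the face $F$ is still maximal, so $c(\pi^1)=F$. Both $F$ and $F'$ meet $V(\rho_0)$ in $c(\rho_0)$. Hence $\pi^1$ is good and $i\notin F\cup F'$.

By (A2), there is an $i$-extension $\pi^2$ of $\pi^1$ such that $Q(\pi^0)\cup w_0$ is an $n$-face of $L_r(\pi^2)$. The pair $\{x,i\}$ is not declared in $\pi^1$. Nor is it declared in $\pi^2$, because $x\in V(\pi^1)\setminus(F\cup\{i\})$. Combine the base of $\pi^2$ with the tail of $\pi^0$, append the elements of $w_0$ to $\sigma_r$, and settle. The result is an $i$-extension of $\rho_0$. By (A1), its output contains $i$ as well as $x$, which is impossible.
\end{proof}

Say that a set $S$ \emph{yields} $a$ at a base $b$ if some good position $(b',\tau)$ with $b'\preceq b$ has $Q(\tau)=S$ and $a\in c(b',\tau)$. By Claim~\ref{claim_rigid}, $a$ then belongs to the output of every good settled position $\pi$ whose base extends $b$ and which has $S\subseteq Q(\pi)$.

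Suppose we apply Claim~\ref{claim_anchor} to a good settled position $\pi$, obtaining an anchor $(j,\rho,r',w)$ and a position $\pi^*$. Both $\rho$ and $\pi^*$ are good. If $r'>r$, they have the same base and the same $\sigma_r$, and Claim~\ref{claim_rigid} gives $j\in c(\rho)$, which is false. So $r'=r$, by the choice of $r$. We record two consequences for each good settled $\pi$.
\begin{enumerate}
\item[(G1)] There is an anchor $(j,\rho,r,w)$, with $\rho$ a free extension of $\pi$ and $j\notin V(\pi)$, such that $w$ yields $j$ at the base of $\rho$. By (E2), all $j$-extensions of $\rho$ are free extensions of $\pi$, and so are good.
\item[(G2)] There are two free extensions of $\pi$ with a common base such that the union of their outputs is not a face. Indeed, $\rho$ and $\pi^*$ are such.
\end{enumerate}

The next claim lets us apply (A2) along several tails without interference.

\begin{claim}\label{claim_spread}
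Let $(j,\rho,r,w)$ be an anchor. Let $(b,\tau_l)$, for $l$ in a finite set $I$, be settled free extensions of $\rho$ with distinct outputs $F_l$, and let $I_0\subseteq I$. Then there are positions $(b',\tau'_l)$ extending the $(b,\tau_l)$, with a common base, such that:
\begin{enumerate}
\item $w\subseteq Q(\tau'_l)$ for $l\in I_0$;
\item each new entry meets $V(b)$ in a subset of $F_l\cup\{j\}$ for some $l\in I$;
\item if $a\in V(b)\setminus F_l$, then $c(b',\tau'_l)\cup\{a\}$ is not a face, unless $a=j$ and $l\in I_0$.
\end{enumerate}
In particular, the $(b',\tau'_l)$ are $j$-extensions of $\rho$.
\end{claim}

\begin{proof}
By (E1), each $F_l$ meets $V(\rho)$ in $c(\rho)$, and so omits $j$. Choose distinct $x_l\notin V(b)$, append the entries $G_l=F_l\cup\{x_l\}$, and settle all the positions. Since the $F_l$ were distinct maximal faces, the outputs are now the $G_l$.

Treat the elements $l$ of $I_0$ in turn. At the turn of $l$, apply (A2) to the current base together with the $l$th tail. Replace the current base by the base of the resulting $j$-extension, leaving all tails unchanged. The entries added at this turn meet $V(b)\cup\{x_h:h\in I\}$ in subsets of $G_l\cup\{j\}$.

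Inductively, then, when the turn of $l$ begins, $G_l$ is the only entry containing $x_l$. So the $l$th position is still settled, with output $G_l$. It is also a $j$-extension of $\rho$. This justifies the use of (A2).

At the end, append the elements of $w$ to $\sigma_r$ in the $l$th tail, for each $l\in I_0$. Then (1) and (2) hold. For (3), the $l$th output contains $x_l$, and the pair $\{x_l,a\}$ is never declared.
\end{proof}

Let $\pi$ be good and settled. A \emph{$d$-frame over $\pi$} consists of a base $b$ free over $\pi$ and, for $1\leq l\leq d$, a position $(b,\tau_l)$ extending $\pi$, a finite set $S_l$, and an element $a_l\in V(b)\setminus V(\pi)$, such that:
\begin{enumerate}
\item[(F1)] $Q(\pi)\cup S_1\cup\cdots\cup S_d$ is an $n$-face of $L_r(b)$;
\item[(F2)] $S_l$ yields $a_l$ at $b$;
\item[(F3)] $S_h\subseteq Q(\tau_l)$ for $h\neq l$, and $c(b,\tau_l)\cup\{a_l\}$ is not a face.
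\end{enumerate}
If the positions $(b,\tau_l)$ are settled, then by Claim~\ref{claim_rigid} the $l$th output contains $a_h$ exactly when $h\neq l$. In particular, these outputs are distinct.

\begin{claim}\label{claim_frame}
For every $d$, there is a $d$-frame over every good settled position.
\end{claim}

\begin{proof}
The case $d=0$ is trivial. Assume the claim for $d$, and let $\pi$ be good and settled. Take an anchor $(j,\rho,r,w)$ as in (G1), and a $d$-frame over $\rho$, with the notation above.

By (F1), we can combine $b$ with the tail of $\rho$ and lengthen $\sigma_r$ to include all the $S_l$. Settle this position and apply (G2) to it. We obtain a base $b_1\succeq b$, free over $\rho$, and two further tails $\tau_0$ and $\tau_{d+1}$. Both $Q(\tau_0)$ and $Q(\tau_{d+1})$ contain $Q(\rho)\cup S_1\cup\cdots\cup S_d$, and the union of the two outputs is not a face. By (E1), the faces contained in $V(b)$ have not changed, so (F3) still holds at $b_1$.

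Settle the positions $(b_1,\tau_l)$ for $0\leq l\leq d+1$, and call their outputs $F_l$. For $1\leq h\leq d$, we have $a_h\in F_l$ exactly when $l\neq h$. Also $F_0\neq F_{d+1}$. So the outputs are distinct, and we may apply Claim~\ref{claim_spread} with $I=\{0,\ldots,d+1\}$ and $I_0=\{0,\ldots,d\}$.

Put $S_{d+1}=w$ and $a_{d+1}=j$. We check that $b'$ and $\tau'_1,\ldots,\tau'_{d+1}$ give a $(d+1)$-frame over $\pi$. By (G1), $b'$ is free over $\pi$, and no $a_l$ is in $V(\pi)$. Condition (F1) holds because $Q(\tau'_0)$ contains the whole union. Condition (F2) holds for $l\leq d$ as before, and for $l=d+1$ by (G1). The inclusions in (F3) follow from the choice of the tails and part (1) of Claim~\ref{claim_spread}. The rest of (F3) follows from part (3) of that claim: for $l\leq d$ we have $a_l\notin F_l$ and $a_l\neq j$, while $j\notin F_{d+1}$ and $d+1\notin I_0$.
\end{proof}

We can now finish the proof. Apply (G1) to $\rho_0$ to get an anchor $(j,\rho,r,w)$, and take an $n$-frame over $\rho$. Settle its positions, call their outputs $F_1,\ldots,F_n$, and apply Claim~\ref{claim_spread} with $I=I_0=\{1,\ldots,n\}$. Consider
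\[
T=Q(\rho)\cup w\cup S_1\cup\cdots\cup S_n .
\]
This is an $n$-face of $L_r(b')$. Indeed, let $Z\subseteq T$ have at most $n$ elements. If $Z$ misses $w$, then $L_r(b')$ declares it by (F1). Otherwise at most $n-1$ of its elements lie outside $Q(\rho)\cup w$. So for some $l$,
\[
Z\subseteq Q(\rho)\cup w\cup\bigcup_{h\neq l}S_h\subseteq Q(\tau'_l),
\]
and again $L_r(b')$ declares it.

Combine $b'$ with the tail of $\rho$, lengthen $\sigma_r$ so that its range is $T$, and settle. The resulting position is good, so by Claim~\ref{claim_rigid} its output contains $j,a_1,\ldots,a_n$. The output is an $(n+1)$-face, so some entry contains all of these elements.

But there is no such entry. The entries of $\rho$ do not contain $a_1$. The entries added while passing from $\rho$ to the frame do not contain $j$, since the base of the frame is free over $\rho$. Each entry added by Claim~\ref{claim_spread} meets $V(b)$ in a subset of some $F_l\cup\{j\}$, and so does not contain $a_l$. This contradiction proves the theorem.
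\end{proof}

The instances produced by Lemma~\ref{lem_generic} need not be computable. This does not affect the separations, since a reduction must work on all instances. It does mean that we have not obtained the analogue, for the hierarchy, of Cintioli's theorem on computable instances.

\begin{question}
Is there a computable instance of $\DIP{n+1}$ such that, for every computable instance $A$ of $\DIP{n}$, no single functional turns all solutions to $A$ into solutions to it?
\end{question}

\end{document}
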